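\documentclass{amsart}
\usepackage{amssymb}
\usepackage[letterpaper, margin=1.4in]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\hcY}{\hat{\mathcal{Y}}}
\newcommand{\hcD}{\hat{\mathcal{D}}}
\newcommand{\tcX}{\widetilde{\mathcal{X}}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\st}{\mathsf{t}}
\newcommand{\su}{\mathsf{u}}
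\newcommand{\sw}{\mathsf{w}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\hbeta}{\hat{\beta}}
\newcommand{\tbeta}{\widetilde{\beta}}
\newcommand{\tgamma}{\widetilde{\gamma}}
\newcommand{\bpsi}{\overline{\psi}}
\newcommand{\age}{\mathrm{age}}
\newcommand{\eu}{\mathrm{eu}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\CR}{\mathrm{CR}}
\newcommand{\floor}[1]{\lfloor #1 \rfloor}
\newcommand{\ceil}[1]{\lceil #1 \rceil}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}

\begin{document}

\title[A short proof of the open/relative/local correspondence]{A short proof of the multi-component open/relative/local correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

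\begin{abstract}
Given a toric Calabi-Yau 3-orbifold with $s$ framed outer branes, Yu-Zhang-Zong identified its genus-zero open Gromov-Witten invariants with relative invariants in dimension $3$, closed invariants in dimension $3+s$, and invariants of mixed type in the dimensions between. We give a short proof of all these identities at once. At each torus-fixed point that replaces a brane, the moving part of the relevant tangent space has the form $W \oplus W^\vee$, and the insertion is the Euler class of the monodromy-invariant part of $W$. Consequently, one edge formula and one vanishing estimate cover relative and local conditions and every twisted sector. We also show that the invariants are defined at every admissible framing.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Historical background and motivation}

\subsubsection{The log/local correspondence}
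Van Garrel-Graber-Ruddat \cite{vGGR19} showed that, in genus zero, maximal tangency along a smooth nef divisor $D$ can be traded for a twist by $\cO(-D)$. For a log Calabi-Yau pair whose divisor has several components, Bousseau-Brini-van Garrel \cite{BBvG24} proposed making this trade one component at a time, through a chain of \emph{intermediate geometries}.

\subsubsection{The open/closed correspondence}
Mayr \cite{Mayr01} and Lerche-Mayr \cite{LM01} predicted that disks in a toric Calabi-Yau 3-fold are counted by rational curves in a Calabi-Yau 4-fold. For one outer brane, Liu-Yu proved this for manifolds \cite{LY21} and then for orbifolds with rational framing \cite{LY22}. The link with the log/local correspondence comes from the interpretation of open invariants as relative invariants, due to Li-Liu-Liu-Zhou \cite{LLLZ09}, Fang-Liu \cite{FL13}, and Fang-Liu-Tseng \cite{FLT22}.

\subsubsection{The multi-component case}
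Yu-Zhang-Zong \cite{YZZ} extended both correspondences to any number of outer branes. (Mirror symmetry for multiple branes is treated in \cite{FLYZ}.) Their proof \cite[Section 6]{YZZ} evaluates five kinds of edge terms. It discards unwanted fixed loci by a four-case analysis for local conditions and a parallel one for relative conditions, using computations modeled on \cite[Appendix B]{LY22}. It then makes two term-by-term comparisons and inducts on the dimension. Our aim is a proof that avoids this case analysis and the induction.

\subsection{Main result: multi-component Gromov-Witten correspondences}
Let $\cX$ be a toric Calabi-Yau 3-orbifold, and let $\cL = \cL_1 \sqcup \dots \sqcup \cL_s$ be a union of Aganagic-Vafa outer branes as in \cite[Section 4.3]{YZZ}. A number $f \in \bQ$ satisfying Assumption \ref{assump:f} gives them parallel framings $f_i = \fb_i/\fa_i$. These data determine formal pairs $(\hcY^{(\ell)}, \hcD^{(\ell)})$ of dimension $3+\ell$ for $0 \le \ell \le s$, and a toric Calabi-Yau $(3+s)$-orbifold $\tcX$.

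Fix windings $\bd = ((d_i,\lambda_i))_{i=1}^s$, an effective relative class $\beta'$ with winding numbers $d_i \ge 1$, and insertions $\gamma_1, \dots, \gamma_n \in H^2_{\CR,T'}(\cX;\bQ)$. For a formal curve class $\hbeta$ with image $\pi(\hbeta) = \beta'$, we abbreviate the maximally tangent genus-zero invariant of the $\ell$-th pair as
$$
N^{(\ell)}_{\hbeta} := \langle \gamma_1^{(\ell)}, \dots, \gamma_{n+\ell}^{(\ell)} \mid \gamma_{n+\ell+1}^{(\ell)}, \dots, \gamma_{n+s}^{(\ell)} \rangle^{\hcY^{(\ell)}/\hcD^{(\ell)}, T_f}_{\hbeta, \bk^{(\ell)}},
$$
and we put $\eta_i := (-1)^{\ceil{d_i/\fa_i}-1}$. The definitions are recalled in Sections \ref{sect:Geometry} and \ref{sect:GW}.

\begin{theorem}[{\cite[Theorem 1.1]{YZZ}}]\label{thm:main1}
The open, relative, and closed invariants satisfy
$$
\langle \gamma_1, \dots, \gamma_n \rangle^{\cX,\cL,T_f}_{\beta',\bd}
= \eta_1 \cdots \eta_s \sum_{\pi(\hbeta) = \beta'} N^{(0)}_{\hbeta}
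= \langle \tgamma_1, \dots, \tgamma_{n+s} \rangle^{\tcX,T_f}_{\tbeta}.
$$
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.2]{YZZ}}]\label{thm:main2}
For $0 \le \ell < s$ and every $\hbeta$ as above, $N^{(\ell)}_{\hbeta} = \eta_{\ell+1} N^{(\ell+1)}_{\hbeta}$.
\end{theorem}

We deduce both from Theorem \ref{thm:Congruence}, which evaluates $N^{(\ell)}_{\hbeta}$ for all $\ell$ simultaneously.

\subsection{Method of proof}
The invariants are defined by localization, as sums over trees, followed by restriction to the framing torus $\{\st = 0\}$. In the formal geometries the brane $\cL_i$ is replaced by a fixed point $\fq_i$. We call a vertex over $\fq_i$, together with its edges, a \emph{cap}.

The key observation is that the tangent representation seen by a cap is self-dual. It is $W_i \oplus W_i^\vee$, where $W_i$ has rank one for a relative condition and rank two for a local condition. In the sector $k$, the insertion is the Euler class $\eu(W_i^k)$, an edge contributes a disk factor divided by $\eu(W_i^k)$, and a node contributes $\pm\eu(W_i^k)^2$. So each untwisted special point of the vertex supplies a factor of $\st$. By Mumford's relation, so does each twisted one. The result is that a cap with $\nu$ special points is divisible by $\st^{\nu-2}$. Only caps with $\nu = 2$ survive, and these are the disks of the open theory.

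Several ingredients come from earlier work. The plan of discarding trees first by the fiber weights and then by $\st$ is that of \cite{LY21,LY22,YZZ}, and Mumford's relation is already used in \cite{LY22}. The cancellation that produces $\eta_i$ is an equivariant form of the fiber computation in \cite{vGGR19}. Splitting an edge into two disks goes back to Diaconescu-Florea \cite{DF05} and, for orbifolds, to Ross \cite{Ross14}. Our contribution is the uniform treatment through $W_i$, together with a direct regularity argument (Proposition \ref{prop:Regular}). The latter is needed only for the finitely many framings at which a localization weight inside $\cX$ vanishes, a possibility that \cite[Section 6.2]{YZZ} sets aside by genericity.

We take only definitions from \cite{YZZ}. The results we quote are the virtual localization formulas (Sections \ref{sect:Localization} and \ref{sect:Open}) and Mumford's relation \eqref{eqn:Mumford}.

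\subsection{Outline of the paper}
Sections \ref{sect:Geometry} and \ref{sect:GW} recall the geometries and their invariants. The proof is in Section \ref{sect:Correspondence}. Section \ref{sect:Example} illustrates it for $\bC^3$.

\section{Multi-component geometries}\label{sect:Geometry}
This section recalls the constructions of \cite[Section 4]{YZZ} in the form we need.

\subsection{Open geometry}
Let $T'$ be the Calabi-Yau torus of $\cX$, with equivariant parameters $\su_1, \su_2$. Every fixed point $\cB G$ has a chart $[\bC^3/G]$ with $G \subset SL_3$ diagonal. Its three tangent weights sum to zero, and any two of them are linearly independent. A \emph{line} means the closure $\fl$ of a one-dimensional orbit, and $G_\fl$ is its generic stabilizer.

The branes meet distinct non-compact lines $\fl_1, \dots, \fl_s$. Let $\fp_i$ be the fixed point of $\fl_i$ and let $\fm_i = |G_{\fl_i}|$. In the lattice basis attached to $\cL_i$, the cone of $\fp_i$ is spanned by
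$$
(\fr_i, -\fs_i, 1), \qquad (0, \fm_i, 1), \qquad (0,0,1),
$$
and the last two vectors span the cone of $\fl_i$. We number the axes at $\fp_i$ in this order. The first two lattice coordinates define characters $\su_{1,i}, \su_{2,i}$ of $T'$, and the weight of $\fl_i$ at $\fp_i$ is $\su_{1,i}/\fr_i$.

The framing torus $T_f \subset T'$ is cut out by $\st := \su_2 - f\su_1$. Let
$$
\cR := \bQ[\su_1,\su_2]_{(\st)}
$$
be the ring of rational functions with no pole along $\st = 0$. Restriction to $T_f$ is reduction modulo $\st$.

\begin{assumption}\label{assump:f}
Each $\su_{1,i}$ is nonzero on $T_f$, that is, a unit of $\cR$.
\end{assumption}

We impose no other condition on $f$. The framing $f_i = \fb_i/\fa_i$, in lowest terms with $\fa_i > 0$, is defined by
$$
\st_i := (\su_{2,i} - f_i\su_{1,i})/\fm_i \in \bQ^\times \st .
$$

\subsection{Formal relative geometry}
For each $i$, attach along $\fl_i$ the toric chart of the cone spanned by
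$$
(-\fa_i, -\fb_i, 0), \qquad (0, \fm_i, 1), \qquad (0,0,1).
$$
Completing along the lines gives the formal orbifold $\hcY$. The first of these rays defines a divisor $\hcD_i$, and the $\hcD_i$ are disjoint. The new fixed point $\fq_i = \cB G_i \in \hcD_i$ compactifies $\fl_i$ to a line $\bar\fl_i$, and $|G_i| = \fa_i\fm_i$. Computing the dual basis gives
$$
T_{\fq_i}\hcY = V_i \oplus U_i \oplus U_i^\vee \qquad \text{with $T'$-weights} \qquad -\su_{1,i}/\fa_i, \quad \st_i, \quad -\st_i,
$$
where $V_i$ is tangent to $\bar\fl_i$. The element of $G_i$ represented by a lattice vector $(v_1,v_2,v_3)$ acts on $U_i$ by $\exp\big(2\pi\sqrt{-1}\,(\fa_iv_2 - \fb_iv_1)/(\fa_i\fm_i)\big)$. Since $\fa_i$ and $\fb_i$ are coprime, this character has order $|G_i|$. Hence
\begin{equation}\label{eqn:Faithful}
\text{$G_i$ acts faithfully on $U_i$.}
\end{equation}

\subsection{Intermediate and closed geometries}
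The orbifold $\hcY^{(\ell)}$ is the formal total space of $E_1 \oplus \dots \oplus E_\ell$, where $E_j = \cO_{\hcY}(-\hcD_j)$. The divisor $\hcD^{(\ell)}$ is the preimage of $\hcD_{\ell+1} + \dots + \hcD_s$. The Calabi-Yau torus of this pair has additional parameters $\su_4, \dots, \su_{3+\ell}$, whose vanishing cuts out $T'$. The linearization of $E_j$ is the natural one twisted by $\su_{3+j}$, so away from $\hcD_j$ the bundle $E_j$ is trivial of weight $\su_{3+j}$. Along the zero section, the log tangent bundle of the pair is
$$
\Theta := T\hcY\big(-\log(\hcD_{\ell+1} + \dots + \hcD_s)\big) \oplus E_1 \oplus \dots \oplus E_\ell .
$$
The completion of the closed geometry $\tcX$ along its lines is $\hcY^{(s)}$.

From now on $\ell$ is fixed. We define a $T'$-equivariant bundle $\Theta_i$ and a representation $W_i$ by
$$
(\Theta_i, W_i) := \begin{cases}
\big(T\hcY \oplus \cO(-\hcD_i),\ U_i \oplus V_i\big) & \text{if } i \le \ell,\\
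\big(T\hcY(-\log \hcD_i),\ U_i\big) & \text{if } i > \ell.
\end{cases}
$$
In both cases, \emph{the moving part of $\Theta_i$ at $\fq_i$ is $W_i \oplus W_i^\vee$}.

\section{Open/relative/local Gromov-Witten invariants}\label{sect:GW}
We write $\eu$ for the equivariant Euler class of the moving part, and $F^k$ for the subspace of a representation $F$ fixed by a group element $k$. For a bundle $F$ pulled back to a curve $\cC$, or to a family of curves, set
$$
\bh(\cC,F) := \eu(H^1(\cC,F))\,/\,\eu(H^0(\cC,F)).
$$

\subsection{The localization formula}\label{sect:Localization}
We state the genus-zero virtual localization formula for $(\hcY^{(\ell)},\hcD^{(\ell)})$. See \cite{GP99} and \cite[Section 9]{Liu13} for absolute maps, and \cite{GV05,AF16,FLT22} for relative maps. The normalizations are those of \cite{Liu13,YZZ}.

A torus-fixed map determines a decorated tree. The edges are the components $\cC_e$ that cover lines. The vertices are the connected components $\cC_v$ of the preimage of the fixed points, after any expansion of the target is collapsed. The \emph{special points} of a vertex are its edges and markings, and $\nu$ is their number. For an edge $e$ at a vertex over $\cB G$, let $k_e \in G$ be the monodromy of $\cC_e$ at that end, and let $z_e$ be the tangent weight of its coarse curve there.

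Each tree contributes the product of the following factors, divided by the order of its automorphism group.

\begin{itemize}
\item[(L1)] An edge of degree $d$ over $\fl$ gives $\bh(\cC_e,\Theta)/(d\,|G_\fl|)$.

\item[(L2)] A vertex over $\cB G \notin \hcD^{(\ell)}$ with $\nu \ge 3$ gives
$$
\int_{\Mbar_{0,\nu}(\cB G)} \bh(\cC_v,\Theta) \prod_{\text{markings } j} \ev_j^*\gamma_j^{(\ell)} \prod_{\text{edges } e} \frac{|G|\,\eu(\Theta^{k_e})}{z_e - \bpsi_e},
$$
where the monodromy at the point indexed by $e$ is $k_e^{-1}$.

\item[(L3)] A vertex with one edge and no marking has $k_e = 1$ and gives $z_e$. A vertex with one edge and one marking gives the coefficient of $\one_{k_e}$ in the insertion. A vertex with two edges and no marking has $k_{e'} = k_e^{-1}$ and gives $|G|\,\eu(\Theta^{k_e})/(z_e + z_{e'})$.

\item[(L4)] For $i > \ell$, every vertex over $\fq_i$ contains a relative marking, so by maximal tangency there is exactly one such vertex. If $\nu = 2$, the target is not expanded along $\hcD_i$ and (L3) applies. If $\nu \ge 3$, the vertex gives a rational multiple of the integral in (L2), with two changes. The integral is taken over a space of rubber maps, which has trivial torus action and maps to $\Mbar_{0,\nu}(\cB G_i)$. The denominator $\prod_e (z_e - \bpsi_e)$ is replaced by $-\su_{1,i}/\fa_i - \psi$, where $\psi$ is the target cotangent class.
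\end{itemize}

We will not need to evaluate any of these integrals.

\subsection{Open Gromov-Witten invariants}\label{sect:Open}
Let $\alpha$ assign a non-negative degree to each compact line of $\cX$. Summing (L1)--(L3) over the trees of degree $\alpha$ in $\cX$, with $T\cX$ in place of $\Theta$, defines correlators $\langle \cdots \rangle_\alpha \in \bQ(\su_1,\su_2)$. Their sum over all $\alpha$ of homology class $\beta$ is the $T'$-equivariant invariant of $\cX$ in degree $\beta$.

A \emph{half-edge} $\xi$ is the germ of an invariant cover of a line $\fl$ at a fixed point $\fp = \cB G$ of $\cX$. It is specified by a winding $(d,\lambda) \in \bZ_{\ge 1} \times G_\fl$ in the fundamental group of the open orbit of $\fl$. The image $h \in G$ of the winding is its monodromy. Let $\sw_1,\sw_2,\sw_3$ be the weights of the axes at $\fp$, with $\fl$ first, and let $h$ act on these axes by $e^{2\pi\sqrt{-1}\epsilon_j}$, where $0 \le \epsilon_j < 1$. If $\fr = |G|/|G_\fl|$, then $\epsilon_1$ is the fractional part of $d/\fr$. Put
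$$
z := \fr\sw_1/d, \qquad x_j := \sw_j/z - \epsilon_j, \qquad A := -x_2 - x_3 .
$$
Thus $z$ is the tangent weight of the coarse cover, $x_1 = \floor{d/\fr}$, and $A = x_1 + \age(h)$ is a positive integer. Define
$$
P_\xi := \prod_{c=1}^{A-1}(x_2 + c) = \frac{\Gamma(-x_3)}{\Gamma(x_2+1)}, \qquad\qquad
\Phi_\xi := \frac{|G|\,\iota_{\fp*}\one_{h^{-1}}}{z - \bpsi},
$$
where $\iota_\fp$ is the inclusion of $\fp$. Exchanging the second and third axes changes $P_\xi$ at most by a sign.

The class $\iota_{\fp*}\one_{h^{-1}}$ restricts at $\fp$ to $\eu((T_\fp\cX)^h)\one_{h^{-1}}$. Comparison with (L2) and (L3) gives the following \emph{cutting rule}:
\begin{quote}
A marking with insertion $\Phi_\xi$ has the same effect on its vertex as an edge that ends in $\xi$.
\end{quote}
As usual, this rule also defines the correlators with $\alpha = 0$ and fewer than three markings.

For a half-edge on $\fl_i$ we have $z = \su_{1,i}/d$. Let $w_{3,i} \in \bQ$ be the value of $\sw_3/\su_{1,i}$ at $\st = 0$. The \emph{disk factor} is
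\begin{equation}\label{eqn:Disk}
D_\xi := (-1)^{\floor{dw_{3,i} - \epsilon_3} + \ceil{d/\fa_i}}\, \frac{z^{\age(h)-1}}{d\,\fm_i\, x_1!}\, P_\xi \quad \in \cR^\times P_\xi .
\end{equation}
Let $\xi_i$ be the half-edge on $\fl_i$ with winding $(d_i,\lambda_i)$, and set
$$
O_\alpha := D_{\xi_1} \cdots D_{\xi_s}\, \langle \gamma_1, \dots, \gamma_n, \Phi_{\xi_1}, \dots, \Phi_{\xi_s} \rangle_\alpha .
$$
Write $\beta' = \beta + \sum_i d_i[B_i]$, where $B_i$ is the disk that $\cL_i$ bounds in $\fl_i$. Localization on the moduli space of open maps \cite{FLT22}, with the sign convention of \cite{LY22} adopted in \cite[Section 5.1]{YZZ}, reads
\begin{equation}\label{eqn:Open}
\langle \gamma_1, \dots, \gamma_n \rangle^{\cX,\cL,T_f}_{\beta',\bd} = \Big(\sum_{[\alpha] = \beta} O_\alpha\Big)\Big|_{\st = 0}.
\end{equation}

\subsection{Corresponding data}
The effective classes of $\hcY$ with $\pi(\hbeta) = \beta'$ are
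\begin{equation}\label{eqn:Class}
\hbeta = \alpha + \sum_i d_i[\bar\fl_i], \qquad [\alpha] = \beta .
\end{equation}
These are also the classes that map to the class $\tbeta$ of $\tcX$.

The half-edge $\xi_i$ extends to a cover of $\bar\fl_i$. Let $\kappa_i \in G_i$ be the monodromy of this cover at $\fq_i$.\footnote{In \cite{LY22,YZZ} the unit of this sector is written $\one_{\tilde k_i^{-1}}$, where $\tilde k_i$ is the image in $G_i$ of the loop $(d_i,\lambda_i)$. That loop winds negatively around $\fq_i$.} Since $G_{\fl_i}$ injects into $G_i$, the pair $(d_i,\kappa_i)$ determines $\lambda_i$. The datum $\bk^{(\ell)}$ prescribes these sectors at the relative markings.

The insertions $\gamma_j^{(\ell)}$ of \cite[Section 5.2]{YZZ} are specified by their restrictions to the fixed points, which are polynomial in the equivariant parameters. We use only the following two properties, which hold on $T'$.
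\begin{itemize}
\item[(I1)] For $j \le n$, the class $\gamma_j^{(\ell)}$ agrees with $\gamma_j$ at the fixed points of $\cX$. Its untwisted component at each $\fq_i$ is zero.
\item[(I2)] The class $\gamma_{n+i}^{(\ell)}$ equals $\eu(W_i^{\kappa_i})\one_{\kappa_i}$ at $\fq_i$ and vanishes at the other fixed points.
\end{itemize}
Property (I2) is the case-by-case definition of \cite{YZZ} written as one formula. Indeed, $U_i$ contributes its weight $\st_i$ exactly when $\kappa_i = 1$. For $i \le \ell$, the summand $V_i$ contributes $-\su_{1,i}/\fa_i$ exactly when $\kappa_i \in G_{\fl_i}$.

\subsection{Formal relative and closed invariants}
Let $I^{(\ell)}_{\hbeta} \in \bQ(\su_1,\su_2)$ be the sum over trees of degree $\hbeta$ with these insertions, restricted to $\su_4 = \dots = \su_{3+\ell} = 0$. Lemma \ref{lem:OneCap} shows that this restriction exists. As in \cite[Section 6.2]{YZZ}, one then restricts to $\st = 0$. The closed invariant has the same fixed loci and insertions as the case $\ell = s$. Thus
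\begin{equation}\label{eqn:Closed}
N^{(\ell)}_{\hbeta} = I^{(\ell)}_{\hbeta}\Big|_{\st=0}, \qquad
\langle \tgamma_1, \dots, \tgamma_{n+s} \rangle^{\tcX,T_f}_{\tbeta} = \Big(\sum_{\pi(\hbeta) = \beta'} I^{(s)}_{\hbeta}\Big)\Big|_{\st=0}.
\end{equation}

\section{The correspondences}\label{sect:Correspondence}

\begin{theorem}\label{thm:Congruence}
Let $0 \le \ell \le s$, and let $\hbeta$ and $\alpha$ be related by \eqref{eqn:Class}. Then $O_\alpha$ and $I^{(\ell)}_{\hbeta}$ belong to $\cR$, and
$$
I^{(\ell)}_{\hbeta} \equiv \eta_{\ell+1} \cdots \eta_s\, O_\alpha \pmod{\st}.
$$
\end{theorem}

Comparing $\ell$ with $\ell+1$ gives Theorem \ref{thm:main2}. Taking $\ell = 0$ and $\ell = s$ and summing over $\alpha$ gives Theorem \ref{thm:main1}, by \eqref{eqn:Open} and \eqref{eqn:Closed}.

\subsection{Contributions of edges}
In this subsection all weights are $T'$-weights.

\begin{lemma}\label{lem:Edge}
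Let $e$ be an edge of degree $d$ with a half-edge $\xi$ at one end.
\begin{enumerate}
\item[(a)] If $e$ lies in $\cX$ and its other end is $\xi'$, then $\bh(\cC_e,T\cX)$ is $P_\xi P_{\xi'}$ times a nonzero rational multiple of a power of $z$.
\item[(b)] If $e$ covers $\bar\fl_i$ with monodromy $k$ at $\fq_i$, then
$$
\frac{\bh(\cC_e,\Theta_i)}{d\,\fm_i} = \frac{D_\xi}{\eu(W_i^k)} \cdot
\begin{cases} 1 & \text{if } i \le \ell,\\ (-1)^{\ceil{d/\fa_i}-1} & \text{if } i > \ell.\end{cases}
$$
\end{enumerate}
\end{lemma}

\begin{proof}
Let $L$ be an equivariant line bundle on $\cC_e$. Suppose it has weight $\sw$ and age $\epsilon$ at the end $\xi$, and weight $\sw'$ and age $\epsilon'$ at the other end. Put $x = \sw/z - \epsilon$ and $x' = -\sw'/z - \epsilon'$. The pushforward of $L$ to the coarse curve $\bP^1$ has fiber weights $xz$ and $-x'z$, so its degree is $p = x + x'$. The weights of its cohomology are
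\begin{equation}\label{eqn:Weights}
H^0:\ (x-c)z \ \text{ for } 0 \le c \le p, \qquad\quad H^1:\ (x+c)z \ \text{ for } 0 < c < -p,
\end{equation}
with $c \in \bZ$. If $x$ is not constant, then for either sign of $p$ this gives
$$
\bh(\cC_e,L) = z^{-p-1}\frac{\Gamma(-x')}{\Gamma(x+1)} = (-z)^{-p-1}\frac{\Gamma(-x)}{\Gamma(x'+1)}.
$$
The normal bundle of the line splits as $L_2 \oplus L_3$, following the numbering of the axes. Use the first expression for $L_2$ and the second for $L_3$:
\begin{equation}\label{eqn:Normal}
\bh(\cC_e, L_2 \oplus L_3) = (-1)^{p_3+1} z^{-p_2-p_3-2}\, P_\xi\, \frac{\Gamma(-x_2')}{\Gamma(x_3'+1)}.
\end{equation}
In (a), the last quotient is $\pm P_{\xi'}$, and the tangent bundle of the line contributes only multiples of $z$. This proves (a).

In (b), we have $x_2' = -\st_i/z - \epsilon_2'$ and $x_3' = \st_i/z - \epsilon_3'$. By \eqref{eqn:Faithful}, the sum $x_2' + x_3'$ is $-1$ if $k \ne 1$ and $0$ if $k = 1$. The last quotient in \eqref{eqn:Normal} is accordingly $1$ or $z/\st_i$. Since $p_2 + p_3 = -A + x_2' + x_3'$, in both cases
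$$
\bh(\cC_e, L_2 \oplus L_3) = (-1)^{p_3+1} z^{A-1} P_\xi/\eu(U_i^k).
$$
Evaluating the integer $p_3$ at $\st = 0$ gives $p_3 = dw_{3,i} - \epsilon_3 - \epsilon_3' = \floor{dw_{3,i} - \epsilon_3}$. The bundle $T\bar\fl_i(-\log \fq_i)$ has $(x,x') = (x_1,0)$, so it contributes $1/(x_1!\,z^{x_1})$. As $A - x_1 = \age(h)$, comparison with \eqref{eqn:Disk} proves (b) for $i > \ell$.

Now let $i \le \ell$. Replacing the log tangent bundle by $T\bar\fl_i$, which has $x' = \floor{d/\fa_i}$, adds to $H^0$ the weights $-cz$ with $0 < c \le d/\fa_i$. The summand $\cO(-\hcD_i)$ has $(x,x') = (0,-\ceil{d/\fa_i})$, so it adds to $H^1$ the weights $cz$ with $0 < c < d/\fa_i$. These weights cancel in pairs and leave the sign $(-1)^{\ceil{d/\fa_i}-1}$. The weight $-(d/\fa_i)z$ is left over exactly when $\fa_i$ divides $d$, that is, when $k$ acts trivially on $V_i$. It is the weight of $V_i$, so it accounts for the factor $1/\eu(V_i^k)$.
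\end{proof}

\subsection{Vanishing arguments}
Recall that a cap consists of a vertex over some $\fq_i$ and the edges at that vertex. Since $d_i \ge 1$, every tree has at least one cap over each $\fq_i$.

\begin{lemma}\label{lem:OneCap}
The contribution of every tree can be restricted to $T'$, and the restriction is zero unless there is exactly one cap over each $\fq_i$. In that case it is given by \textup{(L1)--(L4)} with $\Theta$ replaced by $\Theta_i$ on the $i$-th cap and by $T\cX$ elsewhere.
\end{lemma}

\begin{proof}
Fix $j \le \ell$. Let $\cC$ be the whole domain, and let $\cK_1, \dots, \cK_c$ be the subcurves given by the caps over $\fq_j$. By the normalization sequence, the factors involving $E_j$ multiply to $\bh(\cC,E_j)$. Let $E$ be the trivial line bundle of weight $\su_{3+j}$. It agrees with $E_j$ on every edge and vertex outside these caps, so
$$
\frac{\bh(\cC,E_j)}{\bh(\cC,E)} = \prod_{a=1}^c \frac{\bh(\cK_a,E_j)}{\bh(\cK_a,E)}.
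$$
All these curves are connected of genus zero, so each denominator is $1/\su_{3+j}$. Hence
$$
\bh(\cC,E_j) = \su_{3+j}^{\,c-1} \prod_{a=1}^c \bh(\cK_a,E_j).
$$

After this substitution for every $j$, all moving weights other than the displayed powers of $\su_{3+j}$ are nonzero on $T'$. For $\bh(\cK_a,E_j)$, they restrict to positive multiples of $\su_{1,j}$. For the (log) tangent bundle of $\hcY$ and for the nodes, this follows from \eqref{eqn:Weights} and the pairwise independence of the tangent weights at each fixed point of $\cX$. The restriction therefore exists, vanishes if some $c > 1$, and otherwise has the stated form. For $i > \ell$ the cap is unique by (L4).
\end{proof}

We now work on $T'$ and consider only trees with one cap over each $\fq_i$. By (I2), we may assume that the $i$-th cap carries the marking $n+i$, and that its other markings have index at most $n$. In particular, its vertex has $\nu \ge 2$ special points. The \emph{weight} of the cap is the product of the factors of its vertex and its edges.

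\begin{lemma}\label{lem:Cap}
The weight of the $i$-th cap lies in $\st^{\nu-2}\cR \cdot \prod_\xi P_\xi$, where $\xi$ runs over the ends of its edges at $\fp_i$. If $\nu = 2$, the weight is zero unless $\xi = \xi_i$. It is then $D_{\xi_i}$ for $i \le \ell$ and $\eta_iD_{\xi_i}$ for $i > \ell$.
\end{lemma}

\begin{proof}
If $\nu = 2$, there is a single edge, and it has degree $d_i$. By (L3) and (I2), the vertex factor vanishes unless the monodromy is $\kappa_i$, which means $\xi = \xi_i$. The factor is then $\eu(W_i^{\kappa_i})$, and it cancels the denominator in Lemma \ref{lem:Edge}(b).

Let $\nu \ge 3$. Mumford's relation \cite[Proposition 3.2]{BGP08} states that, for a character $U$ of a finite group $G$, the total Chern class satisfies
\begin{equation}\label{eqn:Mumford}
c\big(H^1(\cC_v,U) \oplus H^1(\cC_v,U^\vee)^\vee\big) = 1 \quad \text{in } H^*(\Mbar_{0,\nu}(\cB G);\bQ).
\end{equation}
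Suppose that $\nu'$ of the special points have nontrivial monodromy. At each of them, the ages of $U_i$ and $U_i^\vee$ sum to $1$, by \eqref{eqn:Faithful}. Riemann-Roch gives $\chi(\cC_v, U_i \oplus U_i^\vee) = 2 - \nu'$. The bundles $H^0$ have trivial rational Chern classes, so \eqref{eqn:Mumford} yields
$$
\bh(\cC_v, U_i \oplus U_i^\vee) = \pm\st_i^{\,\nu'-2}.
$$
All other denominators in (L2) or (L4) are of the form (nonzero multiple of $\su_{1,i}$) $+$ (nilpotent class), so they are invertible over $\cR$.

It remains to find a factor of $\st$ at each of the $\nu - \nu'$ untwisted special points. An edge with monodromy $k$ contributes $\pm D_\xi/\eu(W_i^k)$ by Lemma \ref{lem:Edge}(b), and its node contributes $\pm\eu(W_i^k)^2$. Together they give $\pm D_\xi\,\eu(W_i^k)$. The marking $n+i$ gives $\eu(W_i^{\kappa_i})$. In the untwisted sector these Euler classes are divisible by $\st_i$. Any other untwisted marking gives zero, by (I1).
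\end{proof}

\subsection{Regularity at the framing}
Removing the caps from a tree leaves correlators of $\cX$, and we need these to have no pole along $\st = 0$. They do not depend on $f$, and only finitely many occur in a given degree. So the required regularity is automatic for all but finitely many $f$. The next proposition covers the remaining framings as well. (For smooth 3-folds, compare the weight-independence theorem of \cite{LLLZ09}.)

\begin{proposition}\label{prop:Regular}
Let $\zeta_1, \dots, \zeta_m$, with $m \ge 1$, be half-edges whose weights $z_1, \dots, z_m$ are units of $\cR$. For any $n \ge 0$, any $\gamma_1, \dots, \gamma_n \in H^2_{\CR,T'}(\cX;\bQ)$, and any $\alpha$,
$$
P_{\zeta_1} \cdots P_{\zeta_m}\, \langle \gamma_1, \dots, \gamma_n, \Phi_{\zeta_1}, \dots, \Phi_{\zeta_m} \rangle_\alpha \in \cR .
$$
\end{proposition}

\begin{proof}
A line is fixed pointwise by $T_f$ exactly when its weight is a multiple of $\st$. In each tree, number the edges that lie over the other lines, at the cost of a rational symmetry factor, and cut them. By Lemma \ref{lem:Edge}(a), a cut edge contributes an element of $\cR P_\xi P_{\xi'}$. By the cutting rule, our expression becomes a finite $\cR$-linear combination of products of expressions of the same form, each with degree supported on the $T_f$-fixed lines. Two such lines never meet, since the weights at a fixed point are pairwise independent. So we may assume that $\alpha$ is zero or is supported on one $T_f$-fixed compact line.

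\emph{A fixed line.} Let $\alpha = b[\fl]$ with $b > 0$. Pass to a finite cover $S \times S'$ of $T'$, where $S$ covers $T_f$ and acts trivially on $\fl$. Take $\su$ and $\st$ as rational equivariant parameters of $S$ and $S'$. The correlator is the localization sum for
$$
\int_{[\Mbar_{0,n+m}(\fl,b)]^\vir} \bh(\cC, N_{\fl/\cX}) \prod_j \ev_j^*\gamma_j \prod_j \ev_{n+j}^*\Phi_{\zeta_j}.
$$
The normal weights of $\fl$ and the $z_j$ are nonzero on $S$. The integrand therefore expands as a Laurent series in $\su^{-1}$ whose coefficients are $S'$-equivariant classes. The moduli space is proper, so the integral lies in $\bQ[\st](\!(\su^{-1})\!)$. A homogeneous rational function with such an expansion has no pole along $\st = 0$.

\emph{A stable vertex.} Let $\alpha = 0$ and $n+m \ge 3$. The only denominator in (L2) that may fail to be invertible is $\eu(H^0(\cC_v,T\cX))$. An axis that contributes to $H^0$ is fixed by all the monodromies. Hence this denominator divides the factor $\eu((T_\fp\cX)^h)$ supplied by $\zeta_1$.

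\emph{An unstable vertex.} The only factor in (L3) with a denominator is
$$
|G|\,\eu((T_\fp\cX)^h)/(z_1+z_2),
$$
where $\zeta_1$ and $\zeta_2$ have monodromies $h$ and $h^{-1}$. Suppose that the nonzero linear form $z_1 + z_2$ is a multiple of $\st$. The half-edges then lie on different axes, which we number $1$ and $2$. Write $\sw_1 = q_1z_1$ and $\sw_2 = q_2z_2$, with $q_1 \ge q_2 > 0$ by symmetry. Modulo $\st$, the ratios $\sw_j/z_1$ are
$$
q_1, \qquad -q_2, \qquad q_2 - q_1,
$$
and the ages $\epsilon_j$ of $h$ are the fractional parts of the same three numbers. For $\zeta_1$ we thus have $x_2 \equiv \floor{-q_2}$ and $x_3 \equiv \floor{q_2 - q_1}$. If $q_1 > q_2$, both are negative integers, so one of the factors $x_2+1, x_2+2, \dots, -x_3-1$ of $P_{\zeta_1}$ is divisible by $\st$. If $q_1 = q_2$, then $h$ fixes the third axis, whose weight is $-q_1(z_1+z_2)$. In both cases the pole cancels.
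\end{proof}

\subsection{Proof of the correspondences}

\begin{proof}[Proof of Theorem \ref{thm:Congruence}]
Proposition \ref{prop:Regular} and \eqref{eqn:Disk} show that $O_\alpha \in \cR$. By Lemma \ref{lem:OneCap}, $I^{(\ell)}_{\hbeta}$ is a sum over trees with one cap over each $\fq_i$. Number the edges of each cap, again at the cost of a rational symmetry factor. Group the trees according to their caps and to the way the half-edges, the remaining markings, and the degree $\alpha$ are distributed among the connected components of the rest of the tree.

By the cutting rule, each group contributes a rational multiple of the product of its cap weights and one correlator of $\cX$ for each component. Let $\nu_i$ be the number of special points in the $i$-th cap. By Lemma \ref{lem:Cap} and Proposition \ref{prop:Regular}, the contribution of the group lies in
$$
\st^{(\nu_1 - 2) + \dots + (\nu_s - 2)}\,\cR .
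$$
Hence $I^{(\ell)}_{\hbeta} \in \cR$, and modulo $\st$ only the trees with all $\nu_i = 2$ remain.

In such a tree each cap is a single marked leaf, so there is no symmetry factor. The rest of the tree is connected and carries the markings $1, \dots, n$. By Lemma \ref{lem:Cap}, (I1), and the cutting rule, these trees sum to
\[
\eta_{\ell+1} \cdots \eta_s\, D_{\xi_1} \cdots D_{\xi_s}\, \langle \gamma_1, \dots, \gamma_n, \Phi_{\xi_1}, \dots, \Phi_{\xi_s} \rangle_\alpha = \eta_{\ell+1} \cdots \eta_s\, O_\alpha . \qedhere
\]
\end{proof}

\section{Example: \texorpdfstring{$\bC^3$}{C3}}\label{sect:Example}
Let $\cX = \bC^3$, with weights $\su_1$, $\su_2$, $-\su_1-\su_2$, and let $n = 0$.

\subsection{One brane}
Place a brane on the first axis, and take $f \in \bZ$, $d_1 = 2$, and $\ell = 1$. Three trees have their marking over $\fq_1$.
\begin{itemize}
\item The tree with one edge of degree $2$ gives $O_0 = (2\su_2/\su_1 + 1)/4$.
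\item The tree with two edges meeting over the origin has two caps, so it vanishes on $T'$.
\item The tree with two edges meeting over $\fq_1$ has $\nu = 3$. It gives $\eu(W_1)/(2\su_1^2) = -\st/(2\su_1)$.
\end{itemize}
The total is $(2f+1)/4$, which is the value of $O_0$ at $\st = 0$.

\subsection{Two branes}
Place branes on the first two axes, and take $(d_1,d_2) = (2,1)$. The framing $f = -\frac12$ satisfies Assumption \ref{assump:f}. However, the node joining the two disks has smoothing weight $\su_1/2 + \su_2 = \st$, so the correlator $\langle \Phi_{\xi_1}, \Phi_{\xi_2} \rangle_0$ has a pole. As in Proposition \ref{prop:Regular}, the factor $P_{\xi_1} = 2\su_2/\su_1 + 1 = 2\st/\su_1$ removes it.

\end{document}
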